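\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M^+}
\newcommand{\Ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\Stab}{\textnormal{\textsc{Stab}}}
\newcommand{\Drift}{\textnormal{\textsc{Drift}}}
\newcommand{\All}{\textnormal{\textsc{All}}}
\DeclareMathOperator{\conv}{conv}

\title{Stability of the stochastic matching model\\ when the policy is imposed}
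\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mairesse and Moyal proved that the stochastic matching model on a connected graph is stable for some policy and some arrival law if and only if the graph is non-bipartite. We study what happens when the policy cannot be chosen. For every non-expansive policy, including all priority and random priority policies and Last Come, First Matched, we prove that the stability region is open and that its convex hull is the whole region allowed by the natural necessary conditions. In particular, it is non-empty on every non-bipartite graph. Some assumption on the policy is needed: on every long odd cycle there is a policy that is unstable for all arrival laws. On the other hand, a graph with an odd cycle of length at most $7$ has arrival laws that are stable under all policies at once. The uniform law on an odd cycle has this property exactly when the length is at most $7$.
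\end{abstract}

\section{Introduction}

The matching model of Mairesse and Moyal \cite{MM} has three ingredients:
\begin{itemize}
\item a connected graph $G=(\cV,\cE)$, which tells which classes of items are compatible;
\item a policy $\Phi$, which selects the partner of an arriving item among the compatible items in the buffer (the item is stored if there is none);
\item the law $\mu$ of the classes of the arriving items, which are i.i.d.
\end{itemize}
The stability region $\Stab(G,\Phi)$ is the set of laws $\mu$ of full support for which the buffer-content is positive recurrent. By \cite[Proposition 2]{MM}, it is contained in the open convex set
\[
\Ncond(G)=\{\mu:\ \mu(\cI)<\mu(\cE(\cI))\text{ for every independent set }\cI\}.
\]
The main result of \cite{MM}, its Theorem 2, says that some policy has a non-empty stability region if and only if $G$ is non-bipartite. It adds that Match the Longest is then \emph{maximal}, meaning that its region is $\Ncond(G)$, and that all policies are maximal on complete multipartite graphs with at least three parts.

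More maximal policies have been found since, notably First Come, First Matched \cite{MBM1} and the Max-Weight policies \cite{JMRS}. The existence of a stabilizing policy has recently been characterized on hypergraphs \cite{Mat,NB}. All these results concern well-chosen policies. For the others, what is known is mostly negative. Moyal and Perry \cite{MP} showed that most graphs carry a priority policy that is not maximal. Non-maximal regions have been computed on a triangle with a pendant vertex and on the $5$-cycle \cite{MM,MP}. A general sufficient condition, valid for all policies, is that $\mu(\cE(\cI))>1/2$ for all $\cI$; see the proof of \cite[Theorem 2]{MM}, and also \cite[Section 5]{BGM} and \cite[Appendix B.3]{CMVB}. It forces any two vertices to have a common neighbor, so it is void for triangle-free graphs and for graphs of diameter larger than $2$. To our knowledge, it was not known whether an arbitrary priority policy on a non-bipartite graph is stable for even one arrival law.

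\medskip
\noindent\textbf{Content.}
Call a policy non-expansive if one extra item in the buffer never makes a difference of more than one item later on. Theorem \ref{th:hull} states that for every such policy, on every connected graph,
\[
\conv\Stab(G,\Phi)=\Ncond(G).
\]
Thus, in the characterization of \cite{MM}, ``some policy'' may be replaced by ``any given non-expansive policy''. Moreover, such a policy is maximal if and only if its stability region is convex.

One would like to remove the assumption on the policy. Theorem \ref{th:all} shows that this is impossible: on an odd cycle of length at least $91$, a simple policy that starves the oldest item has an empty stability region. The same theorem shows that if $G$ has a cycle of length $3$, $5$ or $7$, then an open set of laws is stable under all policies. (For multiclass queueing networks, this property is called global stability \cite{DV}.) For the uniform law on an odd cycle we find the exact threshold, which lies between the lengths $7$ and $9$.

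We borrow several ideas. Non-expansiveness was used for this model in \cite{MP,MBM2}, and Lemma \ref{le:erase} is a quantitative relative of the erasing words of \cite{MBM2}. Saturating a class, and passing from an induced subgraph to the whole graph by giving small rates to the other classes, are the tools by which instability is proved in \cite{MP}.

\medskip
\noindent\textbf{Convention.}
Graphs are finite, simple and connected, with $n\ge2$ vertices. Independent sets are non-empty, and $\cE(A)$ is the set of neighbors of $A\subset\cV$. The set of probability measures of full support on $\cV$ is $\cM(\cV)$, and ``open'' is relative to this set. For a word $u$ over $\cV$, $|u|$ is its length and $[u]\in\N^{\cV}$ is the vector of its letter counts. The empty word is $\mathbf 0$, the unit vectors are $e_i$, and $\|\cdot\|$ is the $\ell^1$ norm. The cycle on $\Z/n\Z$ is $C_n$.

\section{The matching model}

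The buffer is a word, written from the oldest item to the youngest, in the set $\cU$ of words containing no two neighboring classes. At time $t\in\N$ an item of class $v_t$ arrives with a mark $\xi_t$, which allows for randomized policies. The $v_t$ are i.i.d.\ of law $\mu$. The marks are i.i.d., independent of the classes, and their law is part of the policy. If the buffer $U_t$ contains no neighbor of $v_t$, then $U_{t+1}=U_tv_t$. Otherwise one letter of $U_t$ belonging to $\cE(v_t)$ is deleted, and the policy chooses it as a function of $(U_t,v_t,\xi_t)$.

For $\mu\in\cM(\cV)$ the chain $(U_t)$ is irreducible on $\cU$. We put $X_t=[U_t]$. Two copies $U$ and $U'$ are \emph{coupled} if they receive the same classes and marks.

\begin{definition}
A policy is \emph{non-expansive} if, whenever $U'_0$ is obtained from $U_0$ by deleting one letter, the coupled copies satisfy $\|X_t-X'_t\|\le1$ for all $t$ and all inputs.
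\end{definition}

Deleting $k$ letters then makes a difference of at most $k$. Comparing with a copy that is empty at time $s$, we see that any two coupled copies satisfy
\begin{equation}\label{eq:ne}
\|X_t-X'_t\|\le|U_s|+|U'_s|,\qquad s\le t.
\end{equation}
The definition includes the non-expansive policies of \cite{MBM2}, which depend on $X_t$ only. It also includes policies that use the order of arrival.

\begin{example}\label{ex:ne}
Suppose that an arrival $(v,\xi)$ picks, among the compatible classes $j$ that are present, the one maximizing an index $\phi_{v,j}(X_t(j),\xi)$. Assume that the index is non-decreasing in $X_t(j)$, and that ties are broken by an order depending only on $(v,\xi)$. This covers priorities, random priorities, Match the Longest and Max-Weight.

Such a policy is non-expansive. Indeed, let the counts be $x+e_i$ and $x$. If the larger buffer does not pick class $i$, both copies make the same move. If it picks $i$, it moves to $x$, while the other copy moves from $x$ by one unit. The same argument, applied to items instead of classes, covers First Come, First Matched and Last Come, First Matched.
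\end{example}

We use the following description of $\Ncond(G)$, from \cite[Theorem 1]{BMM}; see also \cite{CMVB}. If $G$ is non-bipartite, then $\mu\in\Ncond(G)$ if and only if there are weights $a_{ij}=a_{ji}>0$ on the edges such that
\begin{equation}\label{eq:weights}
\mu(i)=\sum_{j\in\cE(i)}a_{ij},\qquad i\in\cV.
\end{equation}

\section{Structural properties of the dynamics}

We first show that \eqref{eq:ne} can be improved at a linear rate. For two coupled copies, call a time $s$ \emph{good} if $U_s$ and $U'_s$ have no class in common and $|U_s|\ge2n^2$.

\begin{lemma}\label{le:erase}
Let $G$ be non-bipartite, let $\Phi$ be non-expansive, and let $0<\rho\le(\min\mu)^{2n}/n$. For any two initial words,
\[
\E\|X_t-X'_t\|\le|U_0|+|U'_0|-\rho\sum_{s=0}^{t-2n}\PP(s\text{ is good}).
\]
\end{lemma}

\begin{proof}
Let $J_s=\min_{r\le s}(|U_r|+|U'_r|)$. By \eqref{eq:ne}, $\|X_s-X'_s\|\le J_s$. At a good time the left-hand side is $|U_s|+|U'_s|$, so that $J_s=|U_s|+|U'_s|$.

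At a good time, some class $i_0$ has at least $2n$ items in $U_s$. Take a closed walk $i_0,i_1,\dots,i_k=i_0$ of odd length $k<2n$, and suppose that the next arrivals are $i_1,\dots,i_{k-1}$. Until one of them is matched in both copies, the following happens: $i_1$ is matched in $U$ and stored in $U'$, then $i_2$ is matched in $U'$ and stored in $U$, and so on. The sum of the two lengths does not change. If we reach $i_{k-1}$, this item is matched in $U'$, since $k-1$ is even, and also in $U$, where $i_0$ is still present.

Hence, given the past at a good time, $J_{s+2n}\le J_s-2$ with probability at least $(\min\mu)^{2n}$. Since $J$ is non-increasing, $\sum_{s\le t-2n}(J_s-J_{s+2n})\le2n(J_0-J_t)$, and the result follows.
\end{proof}

\paragraph{A robust form of stability.}
Let $\cF$ be either a single non-expansive policy, or the family $\All$ of all rules that match whenever possible. A rule in $\All$ may be randomized and may depend on the whole past. We say that $\mu\in\cM(\cV)$ belongs to $\Drift(G,\cF)$ if the following holds.

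\begin{center}
\fbox{\parbox{0.9\textwidth}{There are a Lipschitz function $L:\N^{\cV}\to\R_+$, an integer $R$, a number $\eta>0$ and integers $1\le t_x\le R$ such that, for every rule in $\cF$ and every $u\in\cU$ with $|u|\ge R$,
\[
\E_u\,L(X_{t_x})\le L(x)-\eta,\qquad\text{where }x=[u].
\]}}
\end{center}

\begin{lemma}\label{le:drift}
The set $\Drift(G,\cF)$ is open, and is contained in $\Stab(G,\Phi)$ for every policy $\Phi$ in $\cF$. If $\Phi$ is non-expansive, then $\Drift(G,\Phi)=\Stab(G,\Phi)$.
\end{lemma}

\begin{proof}
The increment $L(X_{t_x})-L(x)$ is bounded and depends on at most $R$ arrivals. Its mean is therefore continuous in $\mu$, uniformly in $u$ and in the rule. This gives openness. Stability follows from Foster's criterion with state-dependent times \cite{MT}: the finite set $\{|u|<R\}$ is reached from $u$ in mean time at most $RL([u])/\eta$.

Now let $\Phi$ be non-expansive and stable, so that $G$ is non-bipartite. Apply Lemma \ref{le:erase} with $U_0=u$ and $U'_0=\mathbf 0$. If $|u|\ge t+2n^2$, every time $s\le t$ with $U'_s=\mathbf 0$ is good. So
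\[
\E|U_t|\le|u|+\E|U'_t|-\rho\sum_{s=0}^{t-2n}\PP(U'_s=\mathbf 0).
\]
The sum grows linearly in $t$. Also $\E|U'_t|=o(t)$, since $(|U'_t|)$ is tight and $|U'_t|\le t$. The condition thus holds with $L=\|\cdot\|$ and $t_x$ equal to a large constant.
\end{proof}

\paragraph{Adding vertices.}
A non-expansive policy on $G$ restricts to a non-expansive policy on any induced subgraph. We use the same letter for both.

\begin{lemma}\label{le:extend}
Let $H$ be a connected induced subgraph of $G$. Every $\nu\in\Drift(H,\cF)$, extended by zero outside $H$, is a limit of elements of $\Drift(G,\cF)$.
\end{lemma}

\begin{proof}
By induction we may assume that $G$ has one more vertex $w$ than $H$. Let $L,R,\eta,(t_x)$ be given for $H$, with $L$ being $1$-Lipschitz. Denote restriction to $H$ by a superscript, and put
\[
L'(x)=L(x^H)+Kx_w,\qquad K=(2R+\eta)(\min\nu)^{-R}.
\]
By the uniform continuity noted above, it suffices to check the drift inequality for $L'$ when the arrival law is $\nu$, so that no item of class $w$ arrives. Let $|u|\ge R$ and $x=[u]$.

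Suppose that $|u^H|\ge R$, and use the horizon $t_{x^H}$. Let $B$ be the event that an item of class $w$ is matched within this horizon. Until this happens, $X^H$ coincides with the counts $X'$ of a model on $H$, started from $u^H$ and run by a rule in $\cF$. For $\All$ this is clear. For a non-expansive policy, we have $\|X_s-X'_s\|\le x_w$, and the coordinate $w$ accounts for all of this difference. On $B$ we have $L(X^H)-L(X')\le2R$ at the horizon. So the mean increment of $L'$ is at most $-\eta+(2R-K)\PP(B)\le-\eta$.

Suppose that $|u^H|<R$, so that $x_w\ge1$, and use the horizon $R$. Feed the system with neighbors in $H$ of the stored items of $H$ as long as there are such items, and then with a neighbor of $w$. This shows that an item of class $w$ is matched with probability at least $(\min\nu)^R$. The mean increment of $L'$ is at most $R-K(\min\nu)^R\le-\eta$.
\end{proof}

\section{Stability under a non-expansive policy}

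We shall find stable laws that are almost concentrated on a given edge. The rates will decrease geometrically away from this edge, which confines the buffer to two regimes, whatever the policy. Non-expansiveness will then let us tune one parameter so that both regimes drift towards the empty state.

\subsection{One-sided buffers}\label{ss:sided}

In this subsection we assume that $\cV=\{1,\dots,n\}$, that every $k\ge2$ has a neighbor smaller than $k$, that $\{1,\dots,n-1\}$ induces a bipartite graph, and that $G$ is non-bipartite. Let $\sigma(i)=\pm1$, for $i<n$, be the proper coloring with $\sigma(1)=1$, and put $\sigma(n)=0$. Then $n$ has neighbors of both signs.

Fix $0<\varepsilon\le1/(64n)$. Put $\lambda_i=\varepsilon^{i-2}$ for $i\ge2$. For $|\theta|\le2\lambda_n$, define $\lambda_1$ by $\sum_i\sigma(i)\lambda_i=\theta$, and let $\mu=\mu_\theta$ be the probability proportional to $\lambda$. Then $|\lambda_1-1|\le4\varepsilon$ and $\min\mu\ge\lambda_n/3$. For $k\ge3$ and $j<k$,
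\begin{equation}\label{eq:rates}
\sum_{i\ge k}\mu(i)\le2\mu(k),\qquad
\Bigl|\sum_{i<k}\sigma(i)\mu(i)\Bigr|\le4\mu(k),\qquad
\mu(j)\ge\frac{\mu(k)}{2\varepsilon}.
\end{equation}
Let $\cA_+$ and $\cA_-$ be the sets of words all of whose letters have sign $+1$ and $-1$, respectively. Put $\cA=\cA_+\cup\cA_-$ and $\tau_t=\min\{s\ge t:U_s\in\cA\}$.

\begin{lemma}\label{le:sided}
There are $C,\alpha>0$, depending only on $n$ and $\varepsilon$, such that for every policy and all $\theta$, $t$ and $u\in\cA$,
\[
\PP_u\bigl(\#\{s<t:U_s\notin\cA\}>t/4\bigr)\le Ce^{-\alpha t},\qquad \E_u(\tau_t-t)\le C.
\]
\end{lemma}

\begin{proof}
The \emph{type} of a word outside $\cA$ is the least $k$ such that its subword of letters $\le k$ is outside $\cA$. We have $k\ge3$, since $1$ and $2$ are neighbors. A word of type $k$ contains $k$, and its letters smaller than $k$ all have the same sign. If $k<n$, there is at least one such letter, and this sign is $-\sigma(k)$.

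In all cases we can select a neighbor $j<k$ of $k$ such that all the letters smaller than $k$ have sign $\sigma(j)$. Call an arrival of this class $j$, at a time of type $k$, a \emph{hit}. A hit is necessarily matched with an item of class $\ge k$.

Fix $k$. During $[0,t)$, let $B$ be the number of times of type $k$, let $H$ be the number of hits, and let $A$ be the number of arrivals of classes $\ge k$. Put $F(s)=\sum_{r<s}\sigma(v_r)\mathbf 1_{\{v_r<k\}}$. We claim that
\begin{equation}\label{eq:hits}
H\le A+\max_{s\le t}|F(s)|.
\end{equation}
If $k=n$, then $H\le A$ because $u$ does not contain $n$. Let $k<n$, and assume that $u\in\cA_+$, the other case being symmetric. Let $M_\pm(s)$ count the matches before time $s$ between a class $<k$ of sign $\pm1$ and a class $\ge k$. No item of $u$ is compatible with a positive class, so $M_+(t)\le A$. If $\sigma(k)=-1$, all hits are counted in $M_+$ and we are done. If $\sigma(k)=1$, they are counted in $M_-$. At the last time $s<t$ of type $k$,
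\[
-1\ge\sum_{i<k}\sigma(i)X_s(i)=\sum_{i<k}\sigma(i)X_0(i)+F(s)-M_+(s)+M_-(s).
\]
The sum at time $0$ is non-negative. So $H\le M_-(s)+1\le A+|F(s)|$, which proves \eqref{eq:hits}.

By \eqref{eq:rates} and Azuma's inequality, outside an event of exponentially small probability, the right-hand side of \eqref{eq:hits} is at most $7\mu(k)t$, and $H\ge B\mu(k)/(2\varepsilon)-\mu(k)t$. Then $B\le16\varepsilon t\le t/(4n)$. Summing over $k$ gives the first bound.

Decomposing according to the last visit to $\cA$ before time $t$, we deduce that $\PP_u(\tau_t-t\ge r)\le\sum_{l>r}Ce^{-\alpha l}$ for $r\ge1$. This gives the second bound, after increasing $C$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:hull}
Let $G$ be a connected graph and let $\Phi$ be a non-expansive policy. Then $\Stab(G,\Phi)$ is open, and
\[
\conv\Stab(G,\Phi)=\Ncond(G).
\]
In particular,
\begin{align*}
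G\text{ non-bipartite}&\iff\Stab(G,\Phi)\ne\emptyset,\\
\Phi\text{ maximal}&\iff\Stab(G,\Phi)\text{ convex}.
\end{align*}
\end{theorem}

So any linear inequality that is necessary for the stability of a priority policy already follows from $\Ncond(G)$. Also, all the non-maximal priority policies of \cite{MM,MP} have non-convex stability regions.

\begin{proof}
Openness is in Lemma \ref{le:drift}. If $G$ is bipartite, both sets are empty, so let $G$ be non-bipartite. It suffices to prove that the uniform law on the two ends of any edge is a limit of stable laws. Indeed, by \eqref{eq:weights}, $\Ncond(G)$ then lies in the closure of $\conv\Stab(G,\Phi)$. Both sets are open, and an open convex set is the interior of its closure. This gives one inclusion, and the other holds because $\Ncond(G)$ is convex.

Call the ends of the edge $1$ and $2$, and number the other vertices so that each has a smaller neighbor. By Lemmas \ref{le:drift} and \ref{le:extend}, we may replace $G$ by the first initial segment that induces a non-bipartite graph. We are then in the setting of \S\ref{ss:sided}. As $\varepsilon$ can be taken arbitrarily small, it is enough to find $\theta$ such that $\mu_\theta$ is stable.

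Let $S(u)=\sum_i\sigma(i)[u]_i$. This function changes by at most $1$ per step, and $|S(u)|=|u|$ on $\cA$. For a horizon $t$ to be chosen, put $d_\theta(u)=\E_uS(U_t)-S(u)$ and
\[
d^+(\theta)=\sup_{u\in\cA_+,\ |u|\ge t+2n^2}d_\theta(u),\qquad
d^-(\theta)=\inf_{u'\in\cA_-,\ |u'|\ge t+2n^2}d_\theta(u').
\]

\emph{Step 1: a gap between the two drifts.}
Couple two copies started from such words $u$ and $u'$. Up to time $t$, the first keeps at least $2n^2$ positive letters and the second at least $2n^2$ negative ones. So every time $s\le t$ at which both are in $\cA$ is good. By Lemma \ref{le:sided}, the mean number of good times $s\le t-2n$ is at least $t/2-2n-2Cte^{-\alpha t}$. Take $\rho=(\lambda_n/3)^{2n}/n$. Fix $t$, independently of $\theta$, so large that this bound exceeds $t/3$ and that $\rho t/6\ge C+1$. Since $S(u)-S(u')=|u|+|u'|$, Lemma \ref{le:erase} gives
\[
d_\theta(u)-d_\theta(u')\le\E\|X_t-X'_t\|-|u|-|u'|\le-\rho t/3.
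\]
Hence $d^+(\theta)\le d^-(\theta)-\rho t/3$ for all $\theta$.

\emph{Step 2: choice of $\theta$.}
An arrival $v$ changes $S$ by $\sigma(v)$, with a correction of $\pm1$ when an item of class $n$ is matched. Words of $\cA$ do not contain $n$. So, with $\Lambda=\sum_i\lambda_i$,
\[
|d_\theta(u)-t\theta/\Lambda|\le t\lambda_n/\Lambda,\qquad u\in\cA.
\]
Thus $d^++d^-$ is negative at $\theta=-2\lambda_n$ and positive at $\theta=2\lambda_n$. It is continuous, because the functions $\theta\mapsto d_\theta(u)$ are equicontinuous. Choose $\theta$ at which it vanishes. By Step 1, $d^+(\theta)\le-\rho t/6$ and $d^-(\theta)\ge\rho t/6$.

\emph{Step 3: stability.}
Let $u\in\cA$ with $|u|\ge t+2n^2$. The sign of $S$ cannot change within $t$ steps. Therefore
\[
\E_u|U_{\tau_t}|=\E_u|S(U_{\tau_t})|\le\E_u|S(U_t)|+C\le|u|-\rho t/6+C\le|u|-1.
\]
Moreover $\E_u\tau_t\le t+C$ for every $u\in\cA$. Iterating the stopping time $\tau_t$, we see that the finite set $\{u\in\cA:|u|<t+2n^2\}$ has a finite mean return time from each of its points. Hence the chain is positive recurrent.
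\end{proof}

\section{Stability under all policies}

\subsection{Some policies on odd cycles}

Let $n$ be odd and let $v$ be a vertex of $C_n$. Group the other classes into the pairs $\{v+1,v+2\},\dots,\{v-2,v-1\}$. Let $\Phi_v$ be a priority policy in which each class other than $v$ prefers its partner in this pairing. The preference of $v$ plays no role. Under $\Phi_v$, both neighbors of $v$ serve $v$ last.

Let $\Psi$ be the following policy. If the oldest item in the buffer has class $v$, choose a class according to $\Phi_v$, and remove the youngest item of that class. This policy does not depend on $\mu$.

\subsection{The results}

\begin{theorem}\label{th:all}
\begin{enumerate}
\item[(i)] If a connected graph contains a cycle of length $3$, $5$ or $7$, then there is a non-empty open set of laws that are stable under every policy.
\item[(ii)] For odd $n\ge3$, the uniform law on $C_n$ is stable under every policy if and only if $n\le7$.
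\item[(iii)] For odd $n\ge91$, we have $\Stab(C_n,\Psi)=\emptyset$ and $\bigcap_v\Stab(C_n,\Phi_v)=\emptyset$.
\end{enumerate}
\end{theorem}

By (iii), Theorem \ref{th:hull} fails for general policies. Also, the stable law in Theorem \ref{th:hull} must be allowed to depend on the policy, even for priority policies. The constant $91$ is not optimized. We do not know whether, for odd $9\le n\le89$, some non-uniform law on $C_n$ is stable under all policies.

The negative statements are proved in \S\ref{se:cycles}. Here we prove the positive ones.

\begin{proof}[Proof of (i), and of (ii) for $n\le7$]
A shortest odd cycle is induced. By Lemmas \ref{le:drift} and \ref{le:extend}, it suffices to show that the uniform law is in $\Drift(C_n,\All)$ for $n=3,5,7$.

We may assume that, before each arrival, the rule announces its choice for every possible arriving class. For a function $\phi$ of the counts $x$, let $\cD\phi$ be the sum of its increments over the $n$ possible arrivals. The mean increment is $\cD\phi/n$. For a positive definite quadratic form $Q$, the function $\sqrt Q$ is Lipschitz, and $\cD\sqrt Q\le\cD Q/(2\sqrt Q)$ by concavity.

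\emph{The triangle.} We have $\cD\|x\|=-1$ for $x\ne0$.

\emph{The $5$-cycle.} Let $Q=2\sum x_i^2+\sum x_ix_{i+2}$ and $\ell_i=4x_i+x_{i+2}+x_{i-2}$. Then $\cD Q=10+\sum x_i\cD\ell_i$. If the support of $x$ is $\{0\}$, then $\cD\ell_0=-2$. If it is $\{0,2\}$, the arrivals $0,\dots,4$ contribute at most $4,-1,1,-1,-4$, so $\cD\ell_0\le-1$. By symmetry $\cD Q\le10-\|x\|$, and $L=\sqrt Q$ works.

\emph{The $7$-cycle.} Let $Q=\sum x_i^2+\sum x_ix_{i+2}=\frac12\sum(x_i+x_{i+2})^2$ and $\ell_i=2x_i+x_{i+2}+x_{i-2}$. Then $\sqrt Q\le\|x\|$ and $\cD Q=7+\sum x_i\cD\ell_i$. Suppose that $x_0>0$ and that the announced choices are those of $\Phi_0$. Up to reflection, the increments of $\ell_0$ are as follows.
\[
\begin{array}{c|rrrrrrr|r}
\text{support}\ \backslash\ \text{arrival}&0&1&2&3&4&5&6&\cD\ell_0\\\hline
\{0\}&2&-2&1&0&0&1&-2&0\\
\{0,2\}&2&-1&1&-1&0&1&-2&0\\
\{0,3\}&2&-2&0&0&0&1&-2&-1\\
\{0,2,4\}&2&-1&1&0&0&0&-2&0\\
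\{0,2,5\}&2&-1&1&-1&-1&1&-1&0
\end{array}
\]
Each deviation from $\Phi_0$ lowers $\cD\ell_0$ by $1$. So, for any rule, $g=-\cD\ell_0$ is a non-negative integer when $x_0>0$, and $g=0$ forces the choices of $\Phi_0$. By symmetry $x_i\cD\ell_i\le0$ for all $i$. Hence
\begin{equation}\label{eq:Q}
\cD\sqrt Q\le o(1)-g/20\qquad\text{if }x_0\ge\|x\|/10,
\end{equation}
where $o(1)$ refers to $\|x\|\to\infty$.

We add a correction for the case $g=0$. Let $Q_v(x)=Q(x-x_ve_v)$, and put
\[
L=\sqrt Q+\beta W,\qquad W=\min_v\sqrt{Q_v},\qquad\beta=7^{-15}/600.
\]
The function $W$ is $1$-Lipschitz. Given $x$, we may assume that the minimum is attained at $v=0$. Since $Q-Q_v=x_v(x_v+x_{v+2}+x_{v-2})$ and at most three classes are present, we get $x_0\|x\|\ge(\max_vx_v)^2\ge\|x\|^2/9$. Thus $x_0\ge\|x\|/9$. Put $r=\|x\|-x_0$.

Suppose that $r\ge14$. If $g=0$, the choices are those of $\Phi_0$, and
\[
\cD Q_0=\cD(x_2^2+x_2x_4+x_4^2)+\cD(x_5^2+x_5x_3+x_3^2).
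\]
If $x_4>0$, then $\cD x_4=-1$ and $\cD x_2=\mathbf 1_{\{x_2=0\}}$. If $x_4=0<x_2$, then $\cD x_2=-1$ and $\cD x_4\le1$. In all cases
\[
x_2\cD(2x_2+x_4)+x_4\cD(2x_4+x_2)\le-x_2-x_4.
\]
With the reflected inequality, this gives $\cD Q_0\le7-r$. As $\sqrt{Q_0}\le r$, we obtain $\cD W\le-1/4$. If $g\ge1$, we simply use $\cD W\le7$. By \eqref{eq:Q}, $\cD L\le o(1)+\max(-\beta/4,\ 7\beta-1/20)$, and we take $t_x=1$.

Suppose that $r\le13$, and take $t_x=15$. As long as $g=0$, a stored item of a class other than $0$ is removed by an arrival of its partner. At most $13$ such arrivals, followed by an arrival of class $3$, lead to the support $\{0,3\}$, where $g\ge1$. So $g\ge1$ at one of the times $0,\dots,14$ with probability at least $7^{-14}$. By \eqref{eq:Q}, the mean increment of $L$ is at most $o(1)-7^{-15}/20+15\beta=o(1)-7^{-15}/40$.
\end{proof}

\section{Detailed study of the odd cycles}\label{se:cycles}

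Let $n\ge9$ be odd. Laws outside $\Ncond(C_n)$ are never stable, so fix $\mu\in\Ncond(C_n)$ and write $\mu_i=\mu(i)$. \emph{Edge $i$} joins $i$ and $i+1$. By \eqref{eq:weights}, $\mu_i=a_{i-1}+a_i$ with all $a_i>0$.

\subsection{The saturated model}

Run $\Phi_0$ with an infinite stock of items of class $0$, the other classes being initially absent. Let class $i$ arrive according to a Poisson process of rate $\mu_i$. Let $Y(t)=(Y_1(t),\dots,Y_{n-1}(t))$ be the counts, and let $Z(t)$ be the net change in the stock. We always have $Y_1=Y_{n-1}=0$. The edges $1,3,\dots,n-2$ join partners, and we call them \emph{paired}.

Let $T_v$ be the effect on $Y$ of an arrival of class $v$. Order the states by $y\preceq y'$ if $(-1)^i(y'_i-y_i)\ge0$ for all $i$.

\begin{lemma}\label{le:sat}
Suppose that $\mu$ is stable under $\Psi$ or under $\Phi_0$. Then the law of $(\min(Y_i(t),2))_i$ has a limit point $\PP^*$, as $t\to\infty$, with the following properties.
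\begin{enumerate}
\item[(a)] For some $\delta\le0$, the rate $f_i$ of matches on edge $i$ under $\PP^*$ is $a_i+\delta$ if the edge is paired, and $a_i-\delta$ otherwise.
\item[(b)] $\PP^*(A\cap B)\ge\PP^*(A)\PP^*(B)$ if $A$ and $B$ are both increasing, or both decreasing, for $\preceq$.
\item[(c)] $\sum_v\mu_v\bigl(\PP^*(T_v^{-1}A)-\PP^*(A)\bigr)=0$ if $A$ depends only on the support of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z\to\infty$ almost surely. Then there is a state $y$ from which $Z$ never goes below its initial value, with positive probability. Start the original model from the letter $0$ followed by the items of $y$. Under $\Psi$, as under $\Phi_0$, class $0$ then stays present forever with positive probability. This contradicts stability.

By Example \ref{ex:ne}, changing one arrival changes $(Z,Y)$ by at most $2$ at all later times. The bounded differences inequality \cite{McD}, applied to the jump chain, and the Borel--Cantelli lemma show that $(Z,Y)(t)$ differs from its mean by $o(t)$, almost surely. Therefore
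\begin{equation}\label{eq:Z}
\liminf_{t\to\infty}\E Z(t)/t\le0.
\end{equation}
For $0\le i\le n-1$, let $M_i(t)$ count the matches on edge $i$, and put $h_i(t)=(-1)^i(a_it-\E M_i(t))$. Then
\begin{equation}\label{eq:h}
\E Y_i=(-1)^i(h_i-h_{i-1}),\qquad\E Z=h_0+h_{n-1}.
\end{equation}
The Markov property at time $s$ and non-expansiveness give
\begin{equation}\label{eq:sub}
\|\E Y(t+s)-\E Y(t)\|\le\E\|Y(s)\|.
\end{equation}
So $\E\|Y(t)\|$ is subadditive, and $\E\|Y(t)\|/t$ has a limit $\gamma$.

We claim that $\gamma=0$. Suppose not. Let $\bar h$ be any locally uniform limit point of the Lipschitz functions $t\mapsto h(rt)/r$, as $r\to\infty$, and put $m=\min_i\bar h_i$. Let $t>0$ be a point of differentiability of $m$ and of all the $\bar h_i$. By \eqref{eq:h}, the $\bar h_i(t)$ are not all equal. So some vertex $i\ne0$ separates an edge $e$ with $\bar h_e(t)=m(t)$ from an edge with a larger value. Since $\E Y_i\ge0$, \eqref{eq:h} shows that $e$ joins $i$ to its partner $i'$. It also shows that $\E Y_i(rs)$ is of order $r$ for $s$ near $t$, along our sequence of scales. By concentration, $\PP(Y_i(rs)>0)\to1$. When $Y_i>0$, every arrival of class $i'$ is matched on $e$. Hence
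\[
m'(t)=\bar h_e'(t)\ge\mu_{i'}-a_e\ge\min_ja_j.
\]
Thus $\bar h_0(1)+\bar h_{n-1}(1)\ge2\min_ja_j$ for every limit point, which contradicts \eqref{eq:Z}.

For bounded $\phi$, differentiating the Poisson weights of the number of arrivals gives
\begin{equation}\label{eq:slow}
\Bigl|\frac{d}{dt}\E\phi(Y(t))\Bigr|\le\frac{\sup|\phi|}{\sqrt t}.
\end{equation}
This proves (c) for any limit point. The derivative $(\E Y)'(t)$ is itself the mean of a bounded function of $Y(t)$. So \eqref{eq:sub} and \eqref{eq:slow} give $\limsup_t\|(\E Y)'(t)\|\le\E\|Y(s)\|/s$ for every $s>0$, whence $(\E Y)'\to0$. By \eqref{eq:Z}, we can choose $t_k\to\infty$ along which $(\E Z)'$ tends to a limit $2\delta\le0$ and the truncated laws converge. By \eqref{eq:h}, $h_i'(t_k)\to\delta$ for all $i$. This is (a).

Each $T_v$ preserves $\preceq$. Indeed, the two neighbors of $v\ne0$ have the same parity (apart from the stock). So, of two ordered states, one has at least as many items in both neighboring classes. If this state picks a class in which the two counts are equal, the other picks it too. If it finds no match, neither does the other. In every case the order is kept. Moreover $T_vy\succeq y$ for even $v$, and $T_vy\preceq y$ for odd $v$.

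Thus $Y(t)$ increases when an even arrival is inserted, and decreases when an odd one is inserted. Two bounded functionals of a Poisson process that are increasing on a set and decreasing on its complement have non-negative covariance. This is the Harris--FKG inequality \cite[Theorem 20.4]{LP}, and it gives (b).
\end{proof}

Put $p_i=\PP^*(Y_i>0)$, so that $p_1=p_{n-1}=0$ and $p_i+p_{i+1}\le1$. For $1\le i\le n-2$, the definition of $\Phi_0$ and (b) give
\begin{align}
f_i&=\mu_{i+1}p_i+\mu_ip_{i+1}&&(i\text{ odd}),\label{eq:fodd}\\
f_i&=\mu_{i+1}\PP^*(Y_i>0,Y_{i+2}=0)+\mu_i\PP^*(Y_{i+1}>0,Y_{i-1}=0)\notag\\
&\le\mu_{i+1}p_i(1-p_{i+2})+\mu_ip_{i+1}(1-p_{i-1})&&(i\text{ even}).\label{eq:feven}
\end{align}
These relations are homogeneous, so we may multiply all rates by a constant. We now show that they lead to a contradiction in the cases of Theorem \ref{th:all}.

\subsection{The uniform law}

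\begin{proof}[Proof of Theorem \ref{th:all}(ii) for $n\ge9$]
Suppose that the uniform law is stable under $\Phi_0$. Scale the rates so that $\mu_i=1$ and $a_i=1/2$. The paired edges have a common rate $f\le1/2$, and the others have rate $1-f$.

\emph{The case $n\ge11$.} By \eqref{eq:fodd} we may write $p_{2j}=fz_j$ and $p_{2j-1}=f(1-z_j)$, with $z_j\in[0,1]$, for $1\le j\le5$. With $s=1-z_{j+1}$, inequality \eqref{eq:feven} on edge $2j$ reads
\[
1-f\le f(1-f)(z_j+s)+2f^2z_js.
\]
As $f\le1/2$, this implies $z_j+s+2z_js\ge2$, that is, $z_{j+1}\le(3z_j-1)/(1+2z_j)$. We obtain successively $z_2\le2/3$, $z_3\le3/7$, $z_4\le2/13$ and $z_5<0$, a contradiction.

\emph{The case $n=9$.} Here we also need (c). The law $\PP^*$ is invariant under $i\mapsto9-i$. Write $A_i=\{Y_i>0\}$, $q=\PP^*(A_2\cap A_4)$ and $q'=\PP^*(A_3\cap A_5)$. The rates on edges $1$ to $4$ give
\begin{equation}\label{eq:nine}
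p_2=f,\qquad p_3=1-2f+q,\qquad p_3+p_4=f,\qquad p_4=(1-f)/2+q'.
\end{equation}
Hence $q+q'=(7f-3)/2$, and $f\ge3/7$. Applying (c) to $A_2$, $A_3$ and $A_4$, we get
\begin{align*}
3p_2&\le2\PP^*(Y_2\ge2)+q+1-p_3,\\
3p_3&=2\PP^*(Y_3\ge2)+1-p_2-p_4+q,\\
3p_4&=\PP^*(T_3^{-1}A_4)+\PP^*(T_5^{-1}A_4)+\PP^*(Y_5=0)-(p_3-q').
\end{align*}
By \eqref{eq:nine}, it follows that $\PP^*(Y_2\ge2)\ge f/2$, that $\PP^*(Y_3\ge2)=p_3/2$, and that the three probabilities in the last line add up to $1+q'$.

Now apply (c) to $A_2\cap A_4$, which is affected by the arrivals $1,\dots,5$, and then use (b):
\begin{align*}
5q&=\PP^*(Y_2\ge2,A_4)+p_4+\PP^*(A_2\cap T_3^{-1}A_4)+\PP^*(A_2,Y_5=0)+\PP^*(A_2\cap T_5^{-1}A_4)\\
&\ge(1+f/2)p_4+f(1+q').
\end{align*}
Since $p_4\ge1/4+q'$ and $q=(7f-3)/2-q'$, this yields
\begin{equation}\label{eq:q1}
131f-62\ge(48+12f)q'.
\end{equation}
Do the same with $A_3\cap A_5$, which is affected by the arrivals $2,\dots,6$, and drop the term of arrival $6$:
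\begin{align}
5q'&\ge2\PP^*(Y_3\ge2,A_5)+\PP^*(Y_2=0,A_5)+\PP^*(A_3,Y_6=0)\notag\\
&\ge p_3p_4+(1-f)p_4+p_3(1-p_3)=f(1-f)+2p_3p_4.\label{eq:q2}
\end{align}
As $3/7\le f\le1/2$, \eqref{eq:q2} gives $q'>0.048$. Then \eqref{eq:q1} gives $f>0.49$ and $q'\le7/108<0.065$. So $p_3=(3f-1)/2-q'>0.17$ and $p_4>0.29$. Now \eqref{eq:q2} gives $5q'>0.24+0.09=0.33$, which contradicts $q'<0.065$.
\end{proof}

\subsection{Arbitrary laws}

Put
\[
c_i=\frac{a_i}{\mu_i\mu_{i+1}},\qquad\nu_i=\mu_{i-1}+\mu_{i+1},\qquad y_i=\frac{p_i}{\mu_i},\qquad\kappa_i=y_ip_{i+2}+y_{i+1}p_{i-1}.
\]
By Lemma \ref{le:sat}(a), \eqref{eq:fodd} and \eqref{eq:feven},
\begin{align}
y_i+y_{i+1}&\le c_i&&(i=1,3,\dots,n-2),\label{eq:P1}\\
y_i+y_{i+1}&\ge c_i+\kappa_i&&(i=2,4,\dots,n-3),\label{eq:P2}\\
\nu_iy_i&\ge1-p_{i-1}-p_{i+1}&&(2\le i\le n-2).\label{eq:P3}
\end{align}
For the last line, use $\mu_i=f_{i-1}+f_i$ and $f_j\le\mu_{j+1}p_j+\mu_jp_{j+1}$. We shall bound the sum of the $\kappa_i$ along an arc from above by a constant, and from below by a multiple of the length of the arc.

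\begin{proof}[Proof of Theorem \ref{th:all}(iii)]
Suppose that $\mu$ is stable under $\Psi$, or under all the $\Phi_v$. Then Lemma \ref{le:sat} applies with any vertex in the role of $0$.

Number the cycle so that edge $1$ minimizes $c$. Let edge $r$ minimize $c$ among the edges $3,\dots,n-1$. After a reflection we may assume that $r\ge(n+3)/2\ge47$. Scale the rates so that $c_r=1$. Then $c_1\le1$, and $c_i\ge1$ for $3\le i\le n-1$. Since $\mu_{i-1}c_{i-1}+\mu_{i+1}c_i=1$, we get
\begin{equation}\label{eq:nu}
\nu_i\le1\qquad(4\le i\le n-1).
\end{equation}
We use the two models saturated at $0$ and at $1$. The second satisfies \eqref{eq:P1}--\eqref{eq:P3} with the ranges shifted by one. Each edge $2\le i\le n-2$ is paired in exactly one of them, and $\kappa_i$ will always refer to the other.

\emph{Step 1: an upper bound.}
Let $y$ and $y'$ belong to the first and the second model, and put $\Delta_i=(-1)^i(y_i-y'_i)$. Subtracting \eqref{eq:P1} in one model from \eqref{eq:P2} in the other gives $\Delta_i-\Delta_{i+1}\ge\kappa_i$. Also $\Delta_2\le y_2\le c_1$, and $\Delta_r\ge-c_r$ by \eqref{eq:P1} in the model where edge $r$ is paired. Therefore
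\begin{equation}\label{eq:ohm}
\sum_{i=2}^{r-1}\kappa_i\le c_1+c_r\le2.
\end{equation}

\emph{Step 2: large probabilities make $\kappa$ large.}
Let $4\le i\le r-1$, and work in the model where edge $i$ is unpaired. We claim that
\begin{equation}\label{eq:sq}
\kappa_i\ge\max(p_{i-1},p_{i+2})^2.
\end{equation}
Suppose that $p:=p_{i+2}\ge p':=p_{i-1}$. The other case is symmetric, with vertex $i+1$ in place of $i$. By \eqref{eq:P3} and \eqref{eq:nu}, $y_i\ge1-p'-p_{i+1}\ge p-p'$. So, by \eqref{eq:P2},
\[
\kappa_i=(p-p')y_i+p'(y_i+y_{i+1})\ge(p-p')^2+p'(1+\kappa_i).
\]
This forces $p'<1$, and it can be rewritten as $(1-p')(\kappa_i-p^2)\ge p'\bigl((1-p)^2+p'\bigr)$. The claim follows.

\emph{Step 3: so do small probabilities.}
Let $8\le b\le r-5$, and work in the model where edge $b$ is unpaired. Put
\[
\omega_b=\max\Bigl(0,\ \min_{b-2\le j\le b+3}(1-p_{j-1}-p_{j+1})\Bigr).
\]
For these six indices $j$ we have $y_j\ge\nu_jy_j\ge\omega_b$. Hence
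\begin{align*}
\kappa_b+y_{b-2}p_b+y_{b+3}p_{b+1}
&=y_{b+1}(\mu_{b-1}y_{b-1}+\mu_{b+1}y_{b+3})+y_b(\mu_by_{b-2}+\mu_{b+2}y_{b+2})\\
&\ge\omega_b(y_{b+1}\nu_b+y_b\nu_{b+1})
\ge2\omega_b\sqrt{\nu_by_b\,\nu_{b+1}y_{b+1}}\ge2\omega_b^2.
\end{align*}
The two extra terms on the left are the first term of $\kappa_{b-2}$ and the second term of $\kappa_{b+2}$. Summing over $b$ and using \eqref{eq:ohm}, we get $\sum_b\omega_b^2\le2$.

On the other hand, $(1-\omega_b)^2\le2(p_{j-1}^2+p_{j+1}^2)$ for one of the six indices $j$. By \eqref{eq:sq}, these two squares are bounded by two distinct terms among $\kappa_{b-4},\kappa_{b-2},\kappa_b,\kappa_{b+2},\kappa_{b+4}$. So \eqref{eq:ohm} gives $\sum_b(1-\omega_b)^2\le20$.

There are $r-12$ values of $b$. By Minkowski's inequality,
\[
r-12\le\bigl(\sqrt2+\sqrt{20}\bigr)^2<35,
\]
which contradicts $r\ge47$.
\end{proof}

\end{document}
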